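\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PPAD}{\ensuremath{\mathrm{PPAD}}}
\newcommand{\FIXP}{\ensuremath{\mathrm{FIXP}}}
\newcommand{\NOR}{\ensuremath{\mathsf{NOR}}}
\newcommand{\PURIFY}{\ensuremath{\mathsf{PURIFY}}}
\newcommand{\SqrtSum}{\textup{\textsc{SqrtSum}}}
\newcommand{\PosSLP}{\textup{\textsc{PosSLP}}}
\newcommand{\PureCircuit}{\textup{\textsc{Pure-Circuit}}}
\newcommand{\Mix}{\operatorname{Mix}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Discounted Perfect Information Stochastic Games:\\
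FIXP-Completeness and the Threshold of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the complexity of finding a stationary Nash equilibrium of a discounted perfect information stochastic game. For three players the problem is \FIXP-complete, which answers a question of Hansen and Nie. This holds for every fixed discount factor, and for deterministic games with two actions per state and rewards in $\{0,1\}$. For any number of players the problem is in \PPAD\ when the reward vectors lie in a plane, so the dimension of the rewards decides between the two classes. For $\eps$-Nash equilibria of 2-player games with discount factor $\gamma\le\frac12$ we prove \PPAD-hardness for $\eps<\gamma(1-\gamma)/9$, and we give a polynomial time algorithm for $\eps>\gamma/9+O(\gamma^2)$. At $\gamma=\frac12$ the hardness bound rises from about $0.0006$ to $1/36$.
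\end{abstract}

\section{Introduction}

In a stochastic game, as defined by Shapley~\cite{Shapley}, the actions of the players determine both their current rewards and the distribution of the next state, and future rewards are discounted by a factor $\gamma<1$. The game has \emph{perfect information} if a single player acts in each state. Every finite discounted game has a Nash equilibrium in stationary strategies, by theorems of Fink~\cite{Fink} and Takahashi~\cite{Takahashi}. Outside the zero-sum case such an equilibrium may have to be mixed, even with perfect information~\cite{ZGL}.

For strategic form games the complexity of equilibrium computation changes between two and three players. The problem is \PPAD-complete for two players~\cite{DGP,CDT}, and Etessami and Yannakakis~\cite{EY} showed it to be \FIXP-complete for three. Stochastic games with simultaneous moves inherit these lower bounds. The matching upper bounds are membership in \PPAD\ for approximate stationary equilibria~\cite{DLMWY,JMS} and membership in \FIXP\ for exact ones~\cite{FHHH-FIXP}.

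Perfect information games do not contain strategic form games as a special case, and their lower bounds need separate proofs. Jin, Muthukumar and Sidford~\cite{JMS} established \PPAD-hardness with many players. Daskalakis, Golowich and Zhang~\cite{DGZ} did so with two players, $\gamma=\frac12$, and an unspecified constant error $\eps$. Hardness has since been extended to coarse correlated equilibria of single-controller games~\cite{FKPP}.

The work closest to ours is that of Hansen and Nie~\cite{HN}. They placed the exact 2-player problem in \PPAD, and they proved hardness at $\gamma=\frac12$ for all $\eps<(3-2\sqrt2)/288\approx 0.0006$. They also found 3-player games with only irrational equilibria and showed that the 4-player problem is \SqrtSum-hard. As their main open problem they asked for the complexity with three or more players, and in particular whether it is \FIXP-hard. They also asked for a better bound on $\eps$.

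\subsection{Our Results}

All results concern stationary equilibria of discounted perfect information games.
\begin{enumerate}
\item With three players, computing a Nash equilibrium is \FIXP-complete for every fixed rational $\gamma\in(0,1)$ (Theorem~\ref{thm:fixp}). The hard games are deterministic, have at most two actions per state and rewards in $\{0,1\}$, and the players move in cyclic order. The reduction reproduces the whole solution set of a polynomial fixed point problem (Theorem~\ref{thm:universal}). It follows that \SqrtSum-hardness holds already for three players, and that every algebraic number in $(0,1)$ can be forced as an equilibrium probability.

\item We extend the \PPAD-membership theorem of~\cite{HN} from two players to any number of players whose reward vectors lie in a common plane (Theorem~\ref{thm:plane}). This gives a trichotomy (Corollary~\ref{cor:trichotomy}). For fixed $\gamma$, and rewards confined to an affine space of dimension $d$, the problem is solvable in polynomial time if $d\le1$, \PPAD-complete if $d=2$, and \FIXP-complete if $d\ge3$.

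\item With two players and $\gamma\le\frac12$, computing an $\eps$-Nash equilibrium is \PPAD-hard for $\eps<\gamma(1-\gamma)/9$ (Theorem~\ref{thm:hard}). The bound is $1/36$ for all $\gamma\ge\frac12$. For the class treated in~\cite{HN}, with $\gamma=\frac12$, alternating moves and two actions, we obtain $5/196$, more than $40$ times the earlier bound. We also give a polynomial time algorithm for $\eps>\gamma/9+O(\gamma^2)$ (Theorem~\ref{thm:alg}), so the constant $1/9$ is optimal unless all of \PPAD\ is solvable in polynomial time. The two bounds agree to first order in $\gamma$, but they do not meet for any fixed $\gamma$. A sharp threshold for a different problem, generalized circuits, was recently found by Kanellopoulos and Melissourgos~\cite{KM}.
\end{enumerate}

\section{Preliminaries}

\subsection{Stochastic Games}

Our notation is close to that of~\cite{HN}. An $n$-player perfect information game has a finite state set $S$, partitioned into $S_1,\dots,S_n$. In a state $k\in S_i$, player~$i$ picks an action $a$ from a finite set $A(k)$. The players receive the reward vector $r_{ka}=(r^1_{ka},\dots,r^n_{ka})$, and the next state is $l$ with probability $p^{kl}_a$. All data are rational. The payoff of player~$i$ is the expectation of $(1-\gamma)\sum_{t\ge1}\gamma^{t-1}r^i_t$, where $r^i_t$ is the reward in round~$t$. A stationary profile $x$ specifies a distribution $x_k$ on $A(k)$ for each state $k$. It is an \emph{$\eps$-Nash equilibrium} if, from every initial state, no player gains more than $\eps$ by switching to any behavioral strategy. A Nash equilibrium is the case $\eps=0$. When approximation is discussed, rewards lie in $[0,1]$.

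A \emph{valuation} $v$ assigns a vector $v_k\in\RR^n$ to each state. Its \emph{action valuations} are
\[
  v_{ka}=(1-\gamma)r_{ka}+\gamma\sum_{l\in S}p^{kl}_a v_l .
\]
We use the following standard facts about a stationary profile $x$; see~\cite{FV}. Its payoffs form the unique valuation $v$ with
\begin{equation}\label{eq:value}
  v_k=\sum_a x_{ka}v_{ka}\qquad(k\in S).
\end{equation}
The best response payoffs against $x$ form the unique valuation $w$ with
\begin{equation}\label{eq:br}
  w^i_k=\max_a w^i_{ka}\quad(k\in S_i),\qquad
  w^i_k=\sum_a x_{ka}w^i_{ka}\quad(k\notin S_i).
\end{equation}
Both right-hand sides are monotone $\gamma$-contractions in the maximum norm. We have $v\le w$, and $x$ is an $\eps$-Nash equilibrium if and only if $w^i_k-v^i_k\le\eps$ for all $i$ and $k$. The profile is \emph{one-step optimal} at $k\in S_i$ if $x_k$ is supported on actions that maximize $v^i_{ka}$. It is a Nash equilibrium if and only if it is one-step optimal at every state.

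\subsection{Complexity Classes}

The class \FIXP~\cite{EY} consists of the search problems that reduce to finding a Brouwer fixed point of a map given by a circuit over $\{+,-,\times,\div,\max,\min\}$ with rational constants. A reduction must recover each coordinate of a solution as a rational affine function of one coordinate of a solution of the target instance. A circuit is \emph{piecewise linear} (PL) if it has no division and multiplies only by constants. We use three published results.
\begin{itemize}
\item Computing a Nash equilibrium of a 3-player strategic form game is \FIXP-complete. Approximating one in the maximum norm, to within any constant below $\frac12$, is \SqrtSum-hard and \PosSLP-hard~\cite{EY}.
\item Computing an exact rational fixed point of a PL circuit that maps a unit cube to itself is in \PPAD~\cite{EY}.
\item Computing a stationary Nash equilibrium of a discounted stochastic game is in \FIXP~\cite{FHHH-FIXP}.
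\end{itemize}

\section{Nash Equilibrium in 3-player games}

Call a 3-player game \emph{elementary} if its transitions are deterministic, each state has at most two actions, all rewards are $0$ or $1$, and control passes in the order $1,2,3,1,2,3,\dots$ along every play.

\begin{theorem}\label{thm:fixp}
For every rational $\gamma\in(0,1)$, computing a stationary Nash equilibrium of a 3-player $\gamma$-discounted perfect information game is \FIXP-complete, even for elementary games.
\end{theorem}

We derive this from a statement about polynomial systems. Polynomials are given as lists of monomials, with rational coefficients in binary and exponents in unary.

\begin{definition}
A \emph{sign system} is a list of polynomials $f_1,\dots,f_m$ in the variables $z_1,\dots,z_m$. A \emph{solution} is a point $z\in[0,1]^m$ such that, for every $i$,
\[
  f_i(z)>0\implies z_i=1\qquad\text{and}\qquad f_i(z)<0\implies z_i=0 .
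\]
\end{definition}

\begin{theorem}\label{thm:universal}
Fix a rational $\gamma\in(0,1)$. From a sign system one can construct in polynomial time an elementary $\gamma$-discounted game with states $s_1,\dots,s_m$, each having actions $0$ and $1$, such that
\[
  \{(x_{s_11},\dots,x_{s_m1}) : x\text{ is a stationary Nash equilibrium}\}
\]
is exactly the set of solutions.
\end{theorem}

The source of multiplication is that, when player~1 mixes between two successors, the payoffs of players~2 and~3 are averaged with the same weight. The payoff of player~2 can then record the weight, while the payoff of player~3 holds a product. However, the successors must also give player~1 the right incentive, and the states that supply this incentive disturb the payoffs of the other two players. We cancel the disturbance exactly by feedback, in a gadget that we call a register. Enforcing an equality through a feedback loop of comparisons is an idea from the gadgets for strategic form games in~\cite{DGP,EY}.

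\subsection{Mixing circuits}

\begin{definition}
A \emph{mixing circuit} has gates $0,1,\dots,N$. Gate $g$ carries a \emph{weight} $\xi_g$ and an \emph{output} $y_g$, with $\xi_0=y_0=0$ and $\xi_1=y_1=1$. Each gate $g\ge2$ has two \emph{data inputs} $a(g),b(g)<g$ and a \emph{test}. The test is an ordered pair $(\xi_p,\xi_q)$ or $(y_p,y_q)$, where $p$ and $q$ are arbitrary gates. Weights $\xi_2,\dots,\xi_N\in[0,1]$ determine outputs in $[0,1]$ by
\begin{equation}\label{eq:mix}
  y_g=\xi_g\,y_{a(g)}+(1-\xi_g)\,y_{b(g)} .
\end{equation}
The test of $g$ is \emph{positive}, \emph{negative} or \emph{tied} according as its first entry is greater than, less than or equal to its second. The weights are a \emph{solution} if $\xi_g=1$ for each gate with a positive test and $\xi_g=0$ for each gate with a negative test.
\end{definition}

\begin{lemma}\label{lem:circuit}
From a sign system one can construct in polynomial time a mixing circuit with gates $g_1,\dots,g_m$ such that $\xi\mapsto(\xi_{g_1},\dots,\xi_{g_m})$ maps the solutions of the circuit onto those of the system.
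\end{lemma}

\begin{proof}
Call a gate \emph{plain} if its data inputs are $(1,0)$, so that its output equals its weight. We start with plain gates $g_1,\dots,g_m$, whose tests are chosen at the end, and we write $z_i=\xi_{g_i}$.

Given existing gates $c,a,b$, append a plain gate $h$ with test $(y_c,y_h)$. Its condition holds if and only if $\xi_h=y_c$. Indeed, $\xi_h<y_c$ would require $\xi_h=1$, and $\xi_h>y_c$ would require $\xi_h=0$. Then append a gate $g$ with data inputs $(a,b)$ and test $(\xi_h,\xi_g)$. Its condition holds if and only if $\xi_g=\xi_h$. We denote $g$ by $\Mix(c,a,b)$. Its output is $y_cy_a+(1-y_c)y_b$.

To obtain the constant $\frac12$, append a plain gate $h$ and the gate $g=\Mix(h,0,1)$, and give $h$ the test $(y_g,y_h)$. This compares $1-\xi_h$ with $\xi_h$, so the condition holds if and only if $\xi_h=\frac12$. We now have products $\Mix(c,a,0)$ and averages $\Mix(h,a,b)$.

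After clearing denominators, write $f_i=P_i-Q_i$, where $P_i$ and $Q_i$ have nonnegative integer coefficients. Choose the least $k$ such that all coefficients are below $2^k$, and the least $k'$ such that each polynomial has at most $2^{k'}$ terms. Any coefficient divided by $2^k$ is obtained by averaging $k$ times with $0$ or $1$. Products and a balanced tree of averages then give gates with outputs $2^{-k-k'}P_i(z)$ and $2^{-k-k'}Q_i(z)$. These two outputs form the test of $g_i$.

For each $z\in[0,1]^m$, exactly one choice of the remaining weights satisfies the conditions of the remaining gates. For that choice, the conditions of $g_1,\dots,g_m$ are those of the sign system.
\end{proof}

\subsection{Proof of \FIXP-hardness}

We first simulate a mixing circuit with a discount factor $\delta\in(0,\frac12)$ and without regard to the order of moves. In this subsection we drop the normalizing factor $1-\delta$, which does not affect exact equilibria. We write $v(s)=(v^1(s),v^2(s),v^3(s))$ for the payoffs from state $s$. All rewards will be $0$ or $1$, and hence
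\begin{equation}\label{eq:range}
  0\le v^j(s)<2\qquad\text{for every profile, player $j$ and state $s$.}
\end{equation}

Let $e_1,e_2,e_3$ be the unit vectors. We describe an action by an expression such as $\delta e_1+\delta^3e_1+\delta^4T$, where $T$ is a state. This one stands for a deterministic path that reaches $T$ in four steps, through new single-action states, and pays the reward vector $e_1$ in steps $1$ and $3$, counting from $0$. The valuation of an action is thus obtained by replacing $T$ with $v(T)$ in its expression. Single-action states belong to player~1.

\paragraph{Registers.}
A \emph{register} $R$ with input states $(T_2,T_3,D)$ consists of the following states.
\begin{center}
\begin{tabular}{lcll}
\toprule
State & Player & Action 1 & Action 0\\
\midrule
$R$ & 1 & $\delta^4D$ & $\delta R'$\\
$R'$ & 1 & $e_2+\delta^3K_2$ & $e_3+\delta^3K_3$\\
$K_j$ \ ($j=2,3$) & $j$ & $e_1+\delta^2T_j$ & $\delta^3R$\\
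\bottomrule
\end{tabular}
\end{center}
It takes each of its three payoffs from a different input, whatever the other payoffs of the inputs are.

\begin{lemma}\label{lem:register}
Consider a profile that is one-step optimal at $R,R',K_2,K_3$. Suppose that $2\delta^2<v^1(D)<1$ and that $\delta^4\le v^j(T_j)\le\delta^3$ for $j=2,3$. Then
\[
  v^1(R)=\delta^4v^1(D),\qquad \delta v^2(R)=v^2(T_2),\qquad \delta v^3(R)=v^3(T_3).
\]
\end{lemma}

\begin{proof}
Let $\pi_1,\pi_2,\pi_3$ be the probabilities of the three routes from $R$ to $D$, $K_2$ and $K_3$. Then
\[
  v(R)=\pi_1\delta^4v(D)+\sum_{j=2,3}\pi_j\bigl(\delta e_j+\delta^4v(K_j)\bigr).
\]
By optimality at $R$ and $R'$, a route has positive probability only if its endpoint attains the maximum of $v^1(D),v^1(K_2),v^1(K_3)$. By~\eqref{eq:range},
\begin{equation}\label{eq:pi}
  \delta^2\pi_j\le\delta v^j(R)<\delta^2\pi_j+2\delta^5\qquad(j=2,3).
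\end{equation}

Suppose $\delta v^j(R)>v^j(T_j)$. Then player $j$ uses action~0 at $K_j$, so $v^1(K_j)<2\delta^2<v^1(D)$, and therefore $\pi_j=0$. Now~\eqref{eq:pi} gives $\delta v^j(R)<2\delta^5<\delta^4\le v^j(T_j)$, a contradiction.

Thus $\delta v^j(R)\le v^j(T_j)\le\delta^3$, and~\eqref{eq:pi} gives $\pi_j\le\delta<\frac12$ for $j=2,3$. Consequently $\pi_1>0$. This implies $v^1(R)=\delta^4v^1(D)$ and $v^1(K_j)\le v^1(D)<1$. If we had $\delta v^j(R)<v^j(T_j)$, then player $j$ would use action~1 at $K_j$, which gives $v^1(K_j)\ge1$. So equality holds.
\end{proof}

\paragraph{Gates.}
We encode a number $t\in[0,1]$ by the payoff $E(t)=t\delta^3+(1-t)\delta^4$. The map $E$ is affine and strictly increasing. The game has an absorbing state $Z$ with zero rewards. The constant gates are represented by states $M_0$ and $M_1$, with the single actions $\delta^4(e_2+e_3)+\delta^5Z$ and $\delta^3(e_2+e_3)+\delta^4Z$, respectively. For each gate $g\ge2$ we add:
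\begin{itemize}
\item a state $C_g$ with action~1 equal to $e_1+\delta^2M_p$ and action~0 equal to $\delta^2M_q$, controlled by player~2 if the test of $g$ is $(\xi_p,\xi_q)$ and by player~3 if it is $(y_p,y_q)$;
\item a state $D_{g,1}$ with the single action $\delta e_1+\delta^2C_g$, and a state $D_{g,0}$ with the single action $\delta e_1+\delta^3e_1+\delta^4Z$;
\item a register $R_{g,1}$ with inputs $(M_1,M_{a(g)},D_{g,1})$, and a register $R_{g,0}$ with inputs $(M_0,M_{b(g)},D_{g,0})$;
\item a state $M_g$ of player~1, with action~1 equal to $\delta R_{g,1}$ and action~0 equal to $\delta R_{g,0}$.
\end{itemize}
Given a profile, let $\xi_g$ be the probability of action~1 at $M_g$ for $g\ge2$, and define the outputs $y_g$ by~\eqref{eq:mix}.

\begin{lemma}\label{lem:gates}
Suppose that a profile is one-step optimal at all states of all registers.
\begin{enumerate}[label=(\roman*)]
\item For every gate $g$ we have $v^2(M_g)=E(\xi_g)$ and $v^3(M_g)=E(y_g)$.
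\item If an action $\tau\in\{0,1\}$ has probability~$1$ at $C_g$, then $\tau$ is strictly better for player~1 at $M_g$ than the other action.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $v^1(D_{g,1})=\delta+\delta^2v^1(C_g)$ and $v^1(D_{g,0})=\delta+\delta^3$ lie in $[\delta,\delta+2\delta^2)$, which is contained in $(2\delta^2,1)$.

We prove (i) by induction on $g$. It holds for $g=0,1$ by construction. For $g\ge2$, the induction hypothesis shows that Lemma~\ref{lem:register} applies to both registers of $g$. Since $v(M_g)=\xi_g\,\delta v(R_{g,1})+(1-\xi_g)\,\delta v(R_{g,0})$, we get
\begin{align*}
  v^2(M_g)&=\xi_gE(1)+(1-\xi_g)E(0)=E(\xi_g),\\
  v^3(M_g)&=\xi_gE(y_{a(g)})+(1-\xi_g)E(y_{b(g)})=E(y_g).
\end{align*}

Lemma~\ref{lem:register} also gives $v^1(R_{g,1})-v^1(R_{g,0})=\delta^6(v^1(C_g)-\delta)$. If $\tau=1$, then $v^1(C_g)\ge1>\delta$. If $\tau=0$, then $v^1(C_g)<2\delta^2<\delta$. This proves (ii).
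\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Apply the construction to the circuit of Lemma~\ref{lem:circuit}, and put $s_i=M_{g_i}$. We show that the weight vectors of the equilibria are exactly the solutions of the circuit.

Consider an equilibrium. If the test of $g$ is positive, then by Lemma~\ref{lem:gates}(i) action~1 is strictly better at $C_g$, so it has probability~$1$. By (ii), $\xi_g=1$. In the same way a negative test gives $\xi_g=0$. Hence $\xi$ is a solution.

Conversely, let $\xi$ be a solution. Define a correspondence on stationary profiles by mapping $x$ to the set of profiles that obey the following rules, in which payoffs are those of $x$.
\begin{itemize}
\item At $M_g$, action~1 has probability $\xi_g$.
\item At $C_g$, use action~1 if the test of $g$ is positive under $\xi$, and action~0 if it is negative. If it is tied, use action~1 when $v^1(R_{g,1})<v^1(R_{g,0})$, action~0 when the opposite strict inequality holds, and any distribution otherwise.
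\item At every other state, use only actions of maximum valuation for the controlling player.
\end{itemize}
Payoffs are continuous in $x$, so the correspondence has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point, and Lemma~\ref{lem:gates} applies to that profile. By (i), it is one-step optimal at each $C_g$. If the test of $g$ is not tied, (ii) shows that it is one-step optimal at $M_g$. If the test is tied, either strict inequality between $v^1(R_{g,1})$ and $v^1(R_{g,0})$ would, by the second rule and (ii), imply the opposite one. So player~1 is indifferent at $M_g$. The fixed point is therefore an equilibrium with weights $\xi$.

Finally, choose a constant $\ell$ with $\delta=\gamma^{3\ell}<\frac12$, and replace each step of the game by $3\ell$ steps in which the players move cyclically. We verify in Appendix~\ref{app:cyclic} that this yields an elementary $\gamma$-discounted game with the same equilibria.
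\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixp}]
Membership is known~\cite{FHHH-FIXP}. For hardness, take a 3-player strategic form game with at most $m$ actions per player, and rescale its payoffs into $[0,1/(3m^2)]$. Introduce a variable $z_{ia}$ for each action $a$ of player $i$, and a variable $\lambda_i$ for each player. Let $U_{ia}(z)$ be $\frac13$ plus the bilinear form that gives the expected payoff of action $a$ to player $i$. Then $\frac13\le U_{ia}\le\frac23$ on the whole unit cube. Form the sign system in which $z_{ia}$ has the polynomial $U_{ia}(z)-\lambda_i$ and $\lambda_i$ has the polynomial $\sum_az_{ia}-1$.

Consider a solution. If $\sum_az_{ia}>1$, then $\lambda_i=1$, which forces all $z_{ia}=0$. If $\sum_az_{ia}<1$, then $\lambda_i=0$, which forces all $z_{ia}=1$. Both are impossible, so $z$ is a mixed strategy profile. If $z_{ia}>0$ and $b\ne a$, then $z_{ib}<1$, and hence $U_{ib}(z)\le\lambda_i\le U_{ia}(z)$. Thus $z$ is a Nash equilibrium. By Theorem~\ref{thm:universal}, its coordinates can be read directly from any stationary equilibrium of an elementary game.
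\end{proof}

The theorem also holds if equilibrium is required from only one initial state, at the cost of one random transition. Add an initial state that moves to a uniformly random state. Since $v\le w$, equality at the new state forces equality everywhere.

The first two parts of the next corollary strengthen results of~\cite{HN}. The third is a discounted counterpart of a theorem of Hansen and S{\o}lvsten~\cite{HS} on games with terminal rewards.

\begin{corollary}
Fix a rational $\gamma\in(0,1)$, and consider elementary $\gamma$-discounted games.
\begin{enumerate}[label=(\alph*)]
\item Approximating an exact stationary equilibrium in the maximum norm, to within any constant below $\frac12$, is \SqrtSum-hard and \PosSLP-hard.
\item For every algebraic $\theta\in(0,1)$ there is a game in which a designated action has probability $\theta$ in every stationary equilibrium.
\item Deciding whether a given action has positive probability in some stationary equilibrium is $\exists\RR$-complete.
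\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from~\cite{EY}, because our reduction preserves the coordinates of the equilibrium.

For (b), let $P$ be the minimal polynomial of $\theta$, and let $[l,u]\subseteq[0,1]$ be a rational interval that has $\theta$ in its interior and contains no other root. Choose the sign of $P$ so that $P(l)>0>P(u)$. The system $f_1=P(l+(u-l)z_1)$, $f_2=l+(u-l)z_1-z_2$ forces $z_2=\theta$.

For (c), membership follows by writing down~\eqref{eq:value} and one-step optimality. It is $\exists\RR$-hard to decide whether a system of quadratic equations has a solution in the unit ball~\cite{Schaefer}. A slack variable, an affine substitution and a sum of squares turn this into the question whether a quartic $P\ge0$ has a zero in $[0,1]^m$. Take $f_1=\dots=f_m=0$ and $f_{m+1}=-P$. There is a solution with $z_{m+1}>0$ exactly when $P$ has such a zero.
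\end{proof}

\section{Nash Equilibrium in games with planar rewards}

The reduction above uses three independent payoffs. We now show that two are never enough, however many players there are.

\begin{theorem}\label{thm:plane}
Computing a stationary Nash equilibrium is in \PPAD\ for discounted perfect information games whose reward vectors lie in an affine subspace of dimension at most~$2$. The number of players and the discount factor may be part of the input.
\end{theorem}

The proof follows the 2-player argument of Hansen and Nie, with a separate coordinate system for each player. It uses their selection circuit, which is built in the framework of~\cite{FHHH-PPAD}.

\begin{proposition}[{\cite[Proposition~1]{HN}}]\label{prop:select}
Given $m$, one can construct in polynomial time a PL circuit $H\colon[0,1]^m\times[0,1]^m\times[0,1]^\ell\to\RR\times[0,1]^\ell$ with the following property. If $H(s,t,z)=(y,z)$, then $y$ lies in the convex hull of $\{t_a: s_a=\max_bs_b\}$.
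\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By linear algebra, write $r^i_{ka}=c_i+\phi_i\cdot\rho_{ka}$ with rational $c_i$, $\phi_i\in\QQ^2$ and $\rho_{ka}\in[0,1]^2$. A player with $\phi_i=0$ has a constant payoff, so we may replace $\phi_i$ by $(1,0)$; an equilibrium of the new game is an equilibrium of the old one. Let $\psi_i$ be $\phi_i$ rotated by a right angle.

For $u\in([0,1]^2)^S$ put $u_{ka}=(1-\gamma)\rho_{ka}+\gamma\sum_lp^{kl}_au_l\in[0,1]^2$. For $k\in S_i$, let $F_k(u)$ be the convex hull of those $u_{ka}$ that maximize $\phi_i\cdot u_{ka}$. These points lie on a line. Hence a point $q$ belongs to $F_k(u)$ if and only if $\phi_i\cdot q=\max_a\phi_i\cdot u_{ka}$ and $\psi_i\cdot q$ lies in the convex hull of the numbers $\psi_i\cdot u_{ka}$ over the maximizing actions.

We build a PL circuit as follows. For each $k\in S_i$ it computes the above maximum. It applies Proposition~\ref{prop:select} to the lists $(\phi_i\cdot u_{ka})_a$ and $(\psi_i\cdot u_{ka})_a$, using its own auxiliary variables $z_k$; the inputs are affinely rescaled into $[0,1]$ and the output is scaled back. The two resulting numbers are taken as $\phi_i\cdot q$ and $\psi_i\cdot q$, and they determine $q$ through a fixed rational linear map. The circuit outputs $q$, truncated to $[0,1]^2$, as the new $u_k$, together with the new $z_k$.

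This circuit maps a unit cube to itself, so finding a rational fixed point is in \PPAD. At a fixed point we have $q\in F_k(u)\subseteq[0,1]^2$, so the truncation has no effect and $u_k\in F_k(u)$ for all $k$. In polynomial time we write $u_k=\sum_ax_{ka}u_{ka}$ with $x_k$ supported on maximizing actions. The valuation $v^i_k=c_i+\phi_i\cdot u_k$ satisfies~\eqref{eq:value}, so it gives the payoffs of $x$, and $x$ is one-step optimal everywhere.
\end{proof}

\begin{corollary}\label{cor:trichotomy}
Fix a rational $\gamma\in(0,1)$ and a rational affine subspace $L\subseteq\RR^n$ of dimension $d$. Consider $n$-player $\gamma$-discounted perfect information games with all reward vectors in $L$. Computing a stationary Nash equilibrium is solvable in polynomial time if $d\le1$, \PPAD-complete if $d=2$, and \FIXP-complete if $d\ge3$.
\end{corollary}

\begin{proof}
If $d\le1$, then $r^i_{ka}=c_i+\phi_i\rho_{ka}$ with scalars $\phi_i$ and $\rho_{ka}$. Merge the players with $\phi_i\ge0$ into a maximizer of $\rho$, and the others into a minimizer. Optimal stationary strategies of this zero-sum game are one-step optimal for all the original players. For fixed $\gamma$ they can be found in polynomial time~\cite{HMZ}.

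If $d\ge2$, choose $d'=\min(d,3)$ players such that $L$ projects onto $\RR^{d'}$ in their coordinates. A rational affine right inverse of the projection extends the rewards of any $d'$-player game to vectors in $L$. The other players control no states, so the equilibria are unchanged. Hardness now follows from Theorem~\ref{thm:hard} below and Theorem~\ref{thm:fixp}. Membership follows from Theorem~\ref{thm:plane} and~\cite{FHHH-FIXP}.
\end{proof}

For example, the constant-sum problem is \PPAD-complete with three players, where a rational equilibrium always exists, and \FIXP-complete with four.

\section{Approximate Nash Equilibrium in 2-player games}

In this section all rewards lie in $[0,1]$. We prove two bounds on $\eps$, both of the form $\gamma/9+O(\gamma^2)$ as $\gamma\to0$.

\begin{theorem}\label{thm:hard}
Fix a rational $\gamma\in(0,1)$ and put $\lambda=\min(\gamma,\frac12)$. For every constant $0\le\eps<\lambda(1-\lambda)/9$, computing a stationary $\eps$-Nash equilibrium of a 2-player $\gamma$-discounted perfect information game is \PPAD-hard, even if the players alternate and each state has at most three actions. With at most two actions, the same holds for $\eps<5\lambda(1-\lambda)/49$.
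\end{theorem}

\begin{theorem}\label{thm:alg}
Fix a rational $\gamma\in(0,1)$ and a constant
\[
  \eps>\frac{4\gamma}{(1-\gamma)\bigl(3+\sqrt{9-8\gamma}\bigr)^2}.
\]
A stationary $\eps$-Nash equilibrium of any 2-player $\gamma$-discounted perfect information game can be computed in polynomial time.
\end{theorem}

The constant $1/9$ has the same origin in both proofs. To first order in $\gamma$, with $\eps=\eta\gamma$, one decision turns a signal of strength $g$ into a signal of guaranteed strength $1-2\eta/g$. The reduction needs some strength $g$ for which both $g$ and $2g$ are amplified. The algorithm succeeds if there is none. The two cases are separated by $\eta=1/9$, where the fixed points of $g\mapsto1-2\eta/g$ are $1/3$ and $2/3$.

\subsection{Proof of \PPAD-hardness}

Like Hansen and Nie, we reduce from the following problem, which Deligkas, Fearnley, Hollender and Melissourgos~\cite{DFHM} proved to be \PPAD-complete.

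\begin{definition}[\PureCircuit~\cite{DFHM}]
An instance consists of nodes and gates, each node being the output of exactly one gate. The task is to label the nodes with $0$, $1$ or $\bot$ subject to these rules.
\begin{itemize}
\item A \NOR\ gate has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item A \PURIFY\ gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}
\end{definition}

The reduction in~\cite{HN} treats distant rewards as an error term. We represent each signal by a pair of states, and we measure it by best response payoffs, so that distant rewards cancel exactly. We then restore weak signals with a chain of copies, a device used for polymatrix games in~\cite{DFHM}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We assume $\gamma\le\frac12$. Appendix~\ref{app:large} shows how to simulate the discount factor $\frac12$ with any larger one. Put $(\alpha,\beta)=(\frac13,\frac23)$ for three actions and $(\alpha,\beta)=(\frac27,\frac57)$ for two. With $\eta=\eps/(\gamma(1-\gamma))$ we have
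\[
  \alpha+\beta=1,\qquad \beta\ge2\alpha,\qquad 2\eta<\alpha\beta .
\]

\paragraph{Cells.}
The game is made of \emph{cells}. A cell $u$ has an owner and two input cells $t_1,t_2$, possibly equal, which are owned by the other player. Each action $a$ of the cell has two signs $\sigma_1(a),\sigma_2(a)\in\{+,-\}$, a rational bonus $b(a)\in[0,1]$, and an output $o(a)\in\{0,1\}$. The cell consists of two states $u^+$ and $u^-$, both controlled by the owner. In either state, action $a$ pays the owner $\gamma b(a)$ and moves to $t_1^{\sigma_1(a)}$ or $t_2^{\sigma_2(a)}$, with probability $\frac12$ each. The other player is paid $o(a)$ in $u^+$ and $1-o(a)$ in $u^-$.

Fix a stationary $\eps$-Nash equilibrium. Let $\mu_u^+$ and $\mu_u^-$ be the probabilities of output~$1$ in $u^+$ and $u^-$. The \emph{signal} of $u$ is $z_u=\mu^+_u+\mu^-_u-1\in[-1,1]$. The \emph{score} of an action $a$ of $u$ is
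\[
  q(a)=b(a)+\tfrac14\bigl(\sigma_1(a)z_{t_1}+\sigma_2(a)z_{t_2}\bigr).
\]
We say that $u$ \emph{favors $o$ by $g>0$} if each action with output $1-o$ has a score at least $g$ below the maximum.

\begin{lemma}\label{lem:cell}
If $u$ favors $1$ by $g$, then $z_u\ge1-2\eta/g$. If $u$ favors $0$ by $g$, then $-z_u\ge1-2\eta/g$.
\end{lemma}

\begin{proof}
Let $i$ be the owner of $u$, and let $w$ be given by~\eqref{eq:br}. The two states of any cell owned by $i$ have the same transitions and the same rewards for $i$. They therefore have the same value of $w^i$.

Now let $t$ be a cell of the other player. Its inputs are owned by $i$, so the expected value of $w^i$ at the next state is the same for all actions, and the same in $t^+$ as in $t^-$. Only the immediate rewards differ, and
\[
  w^i_{t^+}-w^i_{t^-}=(1-\gamma)\bigl(\mu_t^+-(1-\mu_t^-)\bigr)=(1-\gamma)z_t .
\]
It follows that, in both states $k\in\{u^+,u^-\}$, we have $w^i_{ka}=c+\gamma(1-\gamma)q(a)$ with $c$ independent of $a$. Since $v\le w$,
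\[
  \eps\ge w^i_k-v^i_k\ge\max_aw^i_{ka}-\sum_ax_{ka}w^i_{ka}
  =\gamma(1-\gamma)\sum_ax_{ka}\bigl(\max_{a'}q(a')-q(a)\bigr).
\]
So the output that is not favored has probability at most $\eta/g$ in each of the two states.
\end{proof}

A \emph{binary} cell has two actions, with outputs $1$ and $0$. The first has both signs equal to some $\sigma$, and the second has both signs equal to $-\sigma$. Its \emph{gap} is the score of the first action minus that of the second. By choosing the bonuses we can realize the gap $\sigma(z_{t_1}+z_{t_2})/2+b$ for any rational $b\in[-1,1]$. A \emph{copy} of $t$ is a binary cell with $t_1=t_2=t$ and gap $z_t$.

\paragraph{Amplification.}
For each node $\nu$ of the instance we create a cell $d_\nu$ of player~2, specified below, followed by a chain of $m$ cells, each a copy of the one before. Here $m$ is an odd constant with $m(\alpha\beta-2\eta)\ge\beta-\alpha$. The last cell $c_\nu$ of the chain is owned by player~1. We label $\nu$ with $1$ if $z_{c_\nu}\ge\beta$, with $0$ if $z_{c_\nu}\le-\beta$, and with $\bot$ otherwise.

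We claim that if $d_\nu$ favors $o$ by $\alpha$, then $\nu$ has label $o$. By symmetry assume $o=1$. Lemma~\ref{lem:cell} gives $z_{d_\nu}\ge1-2\eta/\alpha>\alpha$. If a cell has signal at least $g\in[\alpha,\beta]$, then its copy has signal at least
\[
  1-\frac{2\eta}{g}=g+\frac{(g-\alpha)(\beta-g)+\alpha\beta-2\eta}{g}\ge g+\alpha\beta-2\eta .
\]
Hence the signal reaches $\beta$ within $m$ copies and stays at least $\beta$ afterwards. This proves the claim.

The inputs of $d_\nu$ are the cells $c_{\nu'}$ for the input nodes $\nu'$ of the gate with output $\nu$. We denote their signals by $z$, or by $z_1$ and $z_2$.

\paragraph{\PURIFY\ gates.}
The two outputs get binary cells with gaps $z+\alpha$ and $z-\alpha$. If $z\ge\beta$, both favor $1$ by $\alpha$, because $\beta\ge2\alpha$. If $z\le-\beta$, both favor $0$ by $\alpha$. Moreover, the first favors $1$ by $\alpha$ whenever $z\ge0$, and the second favors $0$ by $\alpha$ whenever $z\le0$. So the gate is satisfied.

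\paragraph{\NOR\ gates with three actions.}
All bonuses are zero. The action with signs $(-,-)$ has output $1$, and the actions with signs $(+,-)$ and $(-,+)$ have output $0$. The scores of the last two exceed that of the first by $z_1/2$ and $z_2/2$. If some $z_j\ge\frac23$, the cell favors $0$ by $\frac13$. If $z_1,z_2\le-\frac23$, it favors $1$ by $\frac13$.

\paragraph{\NOR\ gates with two actions.}
Use a binary cell with gap $-(z_1+z_2)/2-\frac37$. If $z_1,z_2\le-\frac57$, the gap is at least $\frac27$. If some $z_j\ge\frac57$, then $(z_1+z_2)/2\ge-\frac17$, and the gap is at most $-\frac27$.

\medskip
In every case the labels satisfy the gate. The players alternate, and the size of the game is linear in that of the instance.
\end{proof}

\subsection{A polynomial time algorithm}

The algorithm maintains a box of candidates for the best response payoffs and shrinks it until it is almost a point. If the shrinking stalls, we pass to the set of centers of the box. That step is modeled on the classical fixed point argument for nonexpansive maps~\cite{Kirk,Soardi}.

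\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The smaller root of $3h-1-2\gamma h^2$ is $h_0=2/(3+\sqrt{9-8\gamma})$, and the hypothesis says that $\eps>\gamma h_0^2/(1-\gamma)$. Choose a rational $h$ slightly above $h_0$, and then a positive integer $N$ with $Nh$ an integer, such that
\begin{equation}\label{eq:constants}
  \kappa:=3h-1-2\gamma h^2\ge\frac2N,\qquad
  (1-\gamma)h\ge\frac1N,\qquad
  \frac{\gamma h^2}{1-\gamma}+\frac{4}{(1-\gamma)^2N}\le\eps .
\end{equation}

Let $w\in[0,1]^{\{1,2\}\times S}$ be any valuation. Let $k\in S_i$, and let $j$ be the other player. Define $X_k(w)$ to be the set of distributions $x$ on $A(k)$ with
\[
  \sum_ax_aw^i_{ka}\ge\max_aw^i_{ka}-\gamma h^2 .
\]
To each coordinate $c$ we assign a nonempty interval $I_c(w)=[L_c(w),U_c(w)]\subseteq[0,1]$, namely
\[
  I_{(i,k)}(w)=\Bigl\{\max_aw^i_{ka}\Bigr\},\qquad
  I_{(j,k)}(w)=\Bigl\{\sum_ax_aw^j_{ka}:x\in X_k(w)\Bigr\}.
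\]

\begin{lemma}\label{lem:modulus}
If $d>0$ and $\|w-\tilde w\|_\infty\le d$, then for every coordinate $c$,
\[
  L_c(w)-U_c(\tilde w)\le D(d):=\max\{\gamma d,\ 3h-\kappa-2h^2/d\}.
\]
\end{lemma}

\begin{proof}
Corresponding action valuations of $w$ and $\tilde w$ differ by at most $\gamma d$. This settles the case $c=(i,k)$ with $k\in S_i$. For $c=(j,k)$, let $a$ be a best action of player~$i$ under $w$, and let $b$ be one under $\tilde w$. The numbers $g=w^i_{ka}-w^i_{kb}$ and $\tilde g=\tilde w^i_{kb}-\tilde w^i_{ka}$ are nonnegative, and $g+\tilde g\le2\gamma d$.

Put $\mu=\min(1,2h^2/d)$. Since $1/g+1/\tilde g\ge4/(g+\tilde g)\ge2/(\gamma d)$, with $1/0=\infty$, there are $s,t\ge0$ such that $s+t=\mu$, $sg\le\gamma h^2$ and $t\tilde g\le\gamma h^2$. The mixture $(1-s)a+sb$ then lies in $X_k(w)$, and the mixture $ta+(1-t)b$ lies in $X_k(\tilde w)$.

The two mixtures have mass $t$ on $a$ and mass $s$ on $b$ in common. On this common mass the valuations of player~$j$ differ by at most $\gamma d$, and on the rest by at most~$1$. Hence $L_c(w)-U_c(\tilde w)\le\mu\gamma d+1-\mu$. This equals $\gamma d$ if $\mu=1$, and $1+2\gamma h^2-2h^2/d=3h-\kappa-2h^2/d$ otherwise.
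\end{proof}

\paragraph{Trimming.}
We consider boxes $B=\prod_c[l_c,u_c]$ in the unit cube whose endpoints are multiples of $1/N$. The \emph{width} of $B$ is the length of its longest side. The box is \emph{invariant} if $I_c(w)$ meets $[l_c,u_c]$ for all $w\in B$ and all $c$. Equivalently, $L_c\le u_c$ and $U_c\ge l_c$ throughout $B$. The unit cube is invariant.

Suppose $l_c<u_c$. If $L_c\le u_c-1/N$ throughout $B$, we may decrease $u_c$ by $1/N$. If $U_c\ge l_c+1/N$ throughout $B$, we may increase $l_c$ by $1/N$. Either step preserves invariance, and Appendix~\ref{app:lp} shows how to test both conditions in polynomial time. To \emph{trim} a box is to apply such steps, one at a time, until none applies. This takes at most $2|S|N$ steps.

In a trimmed box, for each $c$ with $l_c<u_c$ there are $w,\tilde w\in B$ with
\begin{equation}\label{eq:witness}
  L_c(w)>u_c-1/N\qquad\text{and}\qquad U_c(\tilde w)<l_c+1/N .
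\end{equation}
Suppose its width $d$ is positive. Applying Lemma~\ref{lem:modulus} to a longest side gives $d<D(d)+2/N$. As $\kappa\ge2/N$, either $d<\gamma d+2/N$ or $d<3h-2h^2/d$. The second inequality says $(d-h)(d-2h)<0$. So the width of every trimmed box satisfies
\begin{equation}\label{eq:width}
  d<\frac{2}{(1-\gamma)N}\qquad\text{or}\qquad h<d<2h .
\end{equation}

\paragraph{Centering.}
Trim the unit cube, and suppose that the resulting box $B$ has width between $h$ and $2h$. Form $B'\subseteq B$ by replacing each side longer than $h$ with $[u_c-h,\,l_c+h]$. These intervals are nonempty, and $B'$ has width at most $h$. Every point of $B'$ is within distance $h$ of every point of $B$.

We check that $B'$ is invariant. Only the replaced sides need attention. Let $c$ be one of them, let $w,\tilde w$ be as in~\eqref{eq:witness}, and let $w'\in B'$. By~\eqref{eq:constants}, $D(h)=\max(\gamma h,h-\kappa)\le h-1/N$. Lemma~\ref{lem:modulus} therefore gives
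\[
  L_c(w')\le U_c(\tilde w)+D(h)<l_c+h,\qquad
  U_c(w')\ge L_c(w)-D(h)>u_c-h ,
\]
as required. Now trim $B'$. The result has width at most $h$, so the first alternative of~\eqref{eq:width} holds for it.

\paragraph{Extracting the profile.}
In either case we have found an invariant box of width $d<2/((1-\gamma)N)$. Let $w$ be its lower corner. For each $k\in S_i$, use linear programming to find $x_k\in X_k(w)$ such that $\sum_ax_{ka}w^j_{ka}$ lies in the side $(j,k)$ of the box. Such an $x_k$ exists by invariance.

For this profile $x$, the valuation $w$ satisfies~\eqref{eq:br} up to an error of $d$ in each coordinate, and it satisfies~\eqref{eq:value} up to an error of $d+\gamma h^2$. By the contraction property, the best response payoffs are within $d/(1-\gamma)$ of $w$, and the payoffs of $x$ are within $(d+\gamma h^2)/(1-\gamma)$ of $w$. No player can therefore gain more than $(\gamma h^2+2d)/(1-\gamma)$, which is at most $\eps$ by~\eqref{eq:constants}.
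\end{proof}

\section{Conclusion}

For each fixed discount factor, the complexity of exact stationary equilibria of perfect information games is now known for every number of players, and more finely for every affine space of rewards. For approximate equilibria with two players, we have located the threshold only to first order in $\gamma$. At $\gamma=\frac12$ the problem is \PPAD-hard below $1/36$ and solvable in polynomial time above $(7-3\sqrt5)/2\approx0.146$, and we leave the interval between them open. With two actions per state, the leading constant is known only to lie between $5/49$ and $1/9$. Our algorithm relies on each state having a single other player, so that the sets $I_c$ are intervals. The threshold for three or more players is also open.

\appendix

\section{Cyclic order of moves in Theorem~\ref{thm:universal}}\label{app:cyclic}

Let $\delta=\gamma^{3\ell}$, and take a deterministic $\delta$-discounted 3-player game. Replace each state $s$ of player $i$ by a path $s^{(1)},\dots,s^{(i)}$, in which only the last state offers a choice. Replace each action of $s$, with reward $r$ and successor $t$, by a path of $3\ell-i+1$ steps from $s^{(i)}$ to $t^{(1)}$. The last of these steps pays $r$, and all other rewards are zero. Every route from $s^{(1)}$ to the next state $t^{(1)}$ has exactly $3\ell$ steps. We may therefore assign the states along it to players $1,2,3$ cyclically, and $s^{(i)}$ is assigned to player~$i$.

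The stationary profiles of the two games correspond to each other. If $v$ denotes the unnormalized payoffs in the old game, then the unnormalized $\gamma$-discounted payoff from $s^{(1)}$ is $\gamma^{3\ell-1}v(s)$. The above action has valuation $\gamma^{3\ell-i}(r+\delta v(t))$ at $s^{(i)}$, a fixed positive multiple of its old valuation. So one-step optimality is preserved in both directions.

\section{Details for Theorems~\ref{thm:hard} and~\ref{thm:alg}}

\subsection{Discount factors above one half}\label{app:large}

Let $\gamma>\frac12$, and take the $\frac12$-discounted game from the proof of Theorem~\ref{thm:hard}. Modify each action, with reward vector $r$, so that it makes its original transition only with probability $1/(2\gamma)$. Otherwise it enters an absorbing cycle of two single-action states that pay $r$. The cycle has one state for each player, in the order that keeps the moves alternating. The $\gamma$-discounted valuation of the action becomes
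\[
  (1-\gamma)r+\bigl(\gamma-\tfrac12\bigr)r+\tfrac12\sum_lp^{kl}_av_l
  =\tfrac12r+\tfrac12\sum_lp^{kl}_av_l .
\]
Thus~\eqref{eq:value} and~\eqref{eq:br} are unchanged on the original states, and the two games have the same $\eps$-Nash equilibria.

\subsection{Testing the trimming conditions}\label{app:lp}

We must decide, for a rational $\theta$, whether $L_c(w)>\theta$ for some $w\in B$. Let $k\in S_i$. For $c=(i,k)$ the function $L_c$ is nondecreasing, so it suffices to evaluate it at the upper corner of $B$.

Let $c=(j,k)$ with $j\ne i$. The set $X_k(w)$ depends only on $w^i$, and the numbers $w^j_{ka}$ depend only on $w^j$ and are nondecreasing in it. We may thus fix $w^j$ at its upper corner. Let $Y$ be the set of distributions $x$ on $A(k)$ with $\sum_ax_aw^j_{ka}\le\theta$. This is a simplex cut by one halfspace, so its vertices have support of size at most two and can be listed in polynomial time.

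Now $L_c(w)>\theta$ if and only if $Y$ and $X_k(w)$ are disjoint. That holds if and only if some action $a$ satisfies
\[
  w^i_{ka}-\sum_bx_bw^i_{kb}>\gamma h^2\qquad\text{for every vertex $x$ of $Y$.}
\]
For each $a$ this is a system of strict linear inequalities in $w^i$. Its feasibility within $B$ is decided by a linear program that maximizes the least slack. The test for $U_c(w)<\theta$ is symmetric, with the lower corner in place of the upper one and the inequality defining $Y$ reversed.

\end{document}
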